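# Existence and Size of the Optimal Persistent Current for Interacting Bosons on a Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ repulsive bosons on a one-dimensional ring with a delta barrier and a gauge flux. We prove that, above a fixed particle number, the persistent current is largest at a finite nonzero interaction, for every barrier strength and every flux. For a strong barrier, the optimal current exceeds that of impenetrable bosons by a factor $N^{1-o(1)}$, and no larger power of $N$ is possible. No mean-field or Luttinger-liquid approximation is used.

---

A barrier reduces the equilibrium current that a gauge flux drives around a ring, and in one dimension the reduction depends strongly on interactions. Cominotti *et al.* [1] found that the current amplitude of bosons is largest at intermediate repulsion. Their evidence combines the Gross–Pitaevskii equation, Luttinger-liquid theory and simulations of 18 particles. A later study extended these methods to the dependence on ring size [2]; Ref. [3] reviews the field.

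The accepted explanation of the strongly interacting side is the renormalization of a barrier in a Luttinger liquid [4]. It predicts that tunneling is reduced by a factor $N^{-1/K}$, where $K$ is the Luttinger parameter [5]. To our knowledge, neither this law nor the existence of the optimum has been established in the microscopic model, and the height of the optimum has not been determined.

Here we prove that the optimum exists for all barrier strengths, and that it is present separately at each flux. We then find the exact power of $N$ in its height for a strong barrier. The second result combines a Bethe-ansatz form factor with a correlation inequality for repulsive bosons. The proofs are completed in the Supplemental Material.

*Bosons on a ring with a barrier.*—In units $\hbar=2M=L=1$, the Hamiltonian is

$$
H=\sum_{j=1}^N\big[(-i\partial_j-\Phi)^2+2b\,\delta(x_j)\big]+2c\sum_{j<l}\delta(x_j-x_l). \tag{1}
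$$

The parameters of Ref. [1] are $\Omega=\Phi/2\pi$, $\lambda=b/\pi$ and $\gamma=c/N$. Let $E$ be the ground-state energy. Up to a conventional sign the current is $I(\Phi,\gamma)=\partial_\Phi E$, and its amplitude is $\alpha(\gamma)=\max_\Phi I$.

At a level crossing we take the left derivative. Since $E-N\Phi^2$ is concave in $\Phi$ and continuous in $\gamma$, both $I$ and $\alpha$ are upper semicontinuous. They therefore attain their maxima on $0\le\gamma\le\infty$.

*Ideal and impenetrable limits.*—At $\gamma=0$ all particles occupy the lowest orbital. At $\gamma=\infty$, the Tonks–Girardeau (TG) limit, they fill the lowest $N$ orbitals at flux $\Phi+(N-1)\pi$ [6]. For $0<\Phi<\pi$, define $\delta\in(0,\pi/2)$ and $\chi\in(0,\pi)$ by

$$
p=\pi N+\delta,\qquad \tan\delta=b/p,\qquad \cos\chi=\cos\delta\,\cos\Phi . \tag{2}
$$

Thus $\sin^2\delta$ is the reflection probability at momentum $p$. The TG current is $I_{\rm TG}=2N\chi\,\partial_\Phi\chi\,[1+O(1/N)]$ (Sec. B).

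*Weak interactions.*—Let $\rho_1$ be the density of the lowest orbital. For $N\ge2$, $b>0$ and $0<\Phi<\pi$, first-order perturbation theory gives

$$
\partial_c I\big|_{c=0}=N(N-1)\,\partial_\Phi\!\int_0^1\rho_1^2\,dx>0 . \tag{3}
$$

The sign is proved in Sec. A.

*Strong interactions.*—In Sec. B we prove that, as $\gamma\to\infty$,

$$
\frac{I}{I_{\rm TG}}=1+\frac{4\sin^2\delta}{\gamma}\,
\frac{\chi-\sin\chi\cos\chi}{\chi\sin^2\chi}\,\big[\ln N+O(1)\big]+o(1/\gamma). \tag{4}
$$

For large $N$, the $O(1)$ term is bounded by an absolute constant, independent of $b$ and $\Phi$. The logarithm agrees with the perturbative flow of Matveev, Yue and Glazman [7]. What matters here is the uniform remainder: for a weak barrier near $\Phi=\pi$, terms more singular than the logarithmic one appear and must be shown to cancel.

**Theorem 1.** *There is an absolute constant $N_0$ with the following property. For all $N\ge N_0$, $b>0$ and $0<\Phi<\pi$, the functions $I(\Phi,\gamma)$ and $\alpha(\gamma)$ attain their maxima only at interactions $0<\gamma<\infty$.*

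*Proof.* Equations (3) and (4) show that $I$ increases on leaving either endpoint. At each endpoint the current is positive on $(0,\pi)$ and vanishes at $0$ and $\pi$. Applying (3) or (4) at the flux where it peaks shows that $\alpha$ increases too. ∎

*Intermediate interactions at a strong barrier.*—An infinite barrier turns the ring into a box. Let $\Psi_N$ be the normalized positive ground state of the box, with energy $E_N$. In terms of the Bose field, put $\psi_0=\partial_x\psi(0)$ and $\psi_1=-\partial_x\psi(1)$, and define

$$
J_N=\langle\psi_0\Psi_N,\psi_1\Psi_N\rangle,\qquad A_N=\langle\Psi_{N-1},\psi_0\Psi_N\rangle .
$$

Different particle numbers are always compared at the same $c$. Section A shows that

$$
\lim_{b\to\infty}b\,I=J_N\sin\Phi,\qquad \lim_{b\to\infty}b\,\alpha=J_N . \tag{5}
$$

Summing over occupied orbitals gives $J_N=2\pi^2N$ for the ideal gas and $J_N=\pi^2N(N+1)$ for the TG gas.

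We write $f\lesssim g$ when $f/g$ is bounded, and $f\asymp g$ when $g/f$ is bounded too. The Luttinger parameter $K(\gamma)>1$ of the Lieb–Liniger gas tends to infinity as $\gamma\to0$ [8].

**Theorem 2.** *Fix $0<\gamma<\infty$ and let $N\to\infty$. Then*

$$
A_N^2\asymp N^{3-1/K},\qquad \sqrt{J_N}+\sqrt{J_{N-1}}\ \ge\ A_N . \tag{6}
$$

*If $K>5/2$, then also*

$$
J_N\ge N^{3-5/K-o(1)} . \tag{7}
$$

This is proved in Secs. C–E. By (6), the Luttinger power law is a lower bound on the Josephson coupling for at least one of any two consecutive particle numbers. Equation (7) covers every large $N$, which is enough to fix the height of the optimum.

**Theorem 3.** *The optimal gain $\mathcal G_N=\sup_\gamma\lim_{b\to\infty}\alpha(\gamma)/\alpha(\infty)$ satisfies*

$$
N^{1-o(1)}\le \mathcal G_N\le\frac{2N+1}{3}. \tag{8}
$$

*Any sequence of interactions achieving a gain $N^{1-o(1)}$ obeys $\gamma_N\ge N^{-o(1)}$.*

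*Proof.* For the lower bound, use (7) with $K$ arbitrarily large. For the upper bound, reflection symmetry and Eq. (E2) give $J_N\le\|\psi_1\Psi_N\|^2\le2E_N$. The energy is at most its TG value $\pi^2N(N+1)(2N+1)/6$. Using the ideal-gas trial state instead gives $J_N\le2\pi^2N+3\gamma N^3$, which proves the last claim. ∎

The strong-barrier current therefore scales as $N$ for ideal bosons, $N^2$ for impenetrable bosons, and $N^{3-o(1)}$ at the optimum. Any scaling in which $\gamma$ vanishes as a power of $N$, including the usual mean-field limit, misses the optimum by a power.

*Range of validity.*—We have not computed $N_0$, so Theorem 1 does not certify the particular case $N=18$. We have not shown that the maximum is unique. Theorems 2 and 3 take the strong-barrier limit first.

We also have no upper bound on $J_N$ matching (6) at fixed $\gamma$, so the position of the optimum is bounded only from below. The weak-coupling estimate $J_N\sim\gamma N^{3-\sqrt\gamma/\pi}$ suggests $\gamma_{\rm opt}\simeq4\pi^2/\ln^2N$, but this remains a conjecture.

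*Conclusions.*—For large $N$, the optimum observed in Ref. [1] is an exact property of the microscopic model at every barrier strength and flux. For a strong barrier its advantage over both endpoints is unbounded, and its growth exponent is given by (8).

---

# Supplemental Material

## A. Details of the endpoint expansions

*Orbitals.* At flux $\varphi\in(0,\pi)$, the levels $k_n^2$ have $k_n\in((n-1)\pi,n\pi)$ and solve

$$\Delta(k):=\cos k+(b/k)\sin k=\cos\varphi .$$

Put $y=1-2x$. The density $\rho_n$ is a constant plus a multiple of $\cos k_ny$. Differentiating the level with respect to $2b$ gives $\rho_n(0)=-\sin k_n/\Delta'(k_n)$. The cusp condition $\rho_n'(0^+)=2b\rho_n(0)$ then yields

$$
\rho_n'(x)=2b\rho_n(0)\frac{\sin k_ny}{\sin k_n}=-\frac{2b\sin k_ny}{\Delta'(k_n)} . \tag{A1}
$$

*Proof of (3).* The momentum $k=k_1\in(0,\pi)$ has positive derivative in $\Phi$. By (A1), $\rho_1\propto b^{-1}+f(y)$, where $f(y)=\int_y^1s$ and $s(y)=\sin ky/\sin k$. Let $\bar f$ and $v$ be the mean and variance of $f$ on $[0,1]$. Then

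$$
\int\rho_1^2-1=\frac{v}{(b^{-1}+\bar f)^2},\qquad
v=\iint s(y)s(y')\,[\min(y,y')-yy']\,dy\,dy' .
$$

The function $\partial_k\ln s=y\cot ky-\cot k$ is positive and decreasing on $0<y<1$. Positivity gives $\partial_kv>0$. Monotonicity shows that the probability measure $d\nu=ys\,dy/\bar f$ moves stochastically toward smaller $y$ as $k$ grows. Hence

$$v/\bar f^{\,2}=\iint\big[1/\max(y,y')-1\big]\,d\nu\,d\nu$$

also increases. Together these prove (3).

*Large coupling.* Write the quadratic form of $H$ as $h+w\|B\cdot\|^2$, where $B$ restricts a function to the support of one of the two contact terms. Let $\Psi(\Phi)$ be the simple normalized ground state at $w=\infty$, with energy $E_\infty$. Green's identity reads $(h-E_\infty)[\phi,\Psi]=-\langle B\phi,\zeta\rangle$, where $\zeta$ is the jump in the normal derivative of $\Psi$. The following expansion is familiar [9]; we also need its flux derivative.

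**Lemma A.** *As $w\to\infty$, uniformly in $\Phi$,*
$$\partial_\Phi E=\partial_\Phi E_\infty-w^{-1}\partial_\Phi\|\zeta\|^2+o(1/w).$$

*Proof.* Write the ground state as $\Psi+\eta$ with $\eta\perp\Psi$. By monotone convergence of forms, $h+w_0B^*B-E$ is $H^1$-coercive on $\Psi^\perp$ for a fixed large $w_0$. The eigenvalue equation is

$$(h-E)[\phi,\eta]+\langle B\phi,wB\eta-\zeta\rangle=(E-E_\infty)\langle\phi,\Psi\rangle .$$

Taking $\phi=w\eta$ gives

$$w(h+w_0B^*B-E)[\eta]+(1-w_0/w)\|wB\eta\|^2=\langle wB\eta,\zeta\rangle .$$

So $wB\eta$ is bounded and $\eta\to0$ in $H^1$. The first equation now gives $wB\eta\to\zeta$ weakly. The second makes this convergence strong and gives $w\|\eta\|_{H^1}^2\to0$.

The Rayleigh quotient of $\Psi(\Phi')+\eta$ lies above $E(\Phi')$ and touches it at $\Phi'=\Phi$. Differentiating there gives

$$\partial_\Phi E=\partial_\Phi E_\infty-2\,{\rm Re}\langle\partial_\Phi\zeta,B\eta\rangle+o(1/w),$$

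which is the claim. The argument also applies along any convergent sequence of fluxes, so it is uniform. ∎

For the barrier, $w=2b$ and $\|\zeta\|^2=2\|\psi_0\Psi_N\|^2+2J_N\cos\Phi$. This proves (5).

## B. Details of the expansion about the TG gas

*Exact coefficient.* Apply Lemma A with $w=c$ to the Slater determinant of the orbitals $\phi_n$. It gives $I=I_{\rm TG}-\partial_\Phi C/c+o(1/c)$, where

$$
\frac C4=\sum_{m<n}\int|\phi_m\phi_n'-\phi_n\phi_m'|^2=\int\Big(\rho\tau-\frac{\rho'^2}4\Big)dx-\frac{I^2}4 .
$$

Here the flux has been moved into the boundary condition, $\rho=\sum|\phi_n|^2$ and $\tau=\sum|\phi_n'|^2$. For the rest of this section, $E$ and $I$ refer to the TG gas.

Let $r=\rho(0)$. The Schrödinger equation shows that $\tau-\rho''/4$ is constant on $(0,1)$. Its value is $E-br$, because $\int\tau=E-2br$ and $\int\rho''=-4br$. Integrating by parts and using (A1),

$$
\frac C4=NE-br(N+r)-\frac{I^2}4-2b^2\int_0^1g^2dy,\qquad g(y)=\sum_{n\le N}\frac{\sin k_ny}{\Delta'(k_n)} .
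$$

Note that $g(1)=-r$. Also $r\le N$, since $E$ is concave in $b$. With a dot denoting $\partial_\Phi$,

$$
-\dot C/4=4b^2\int_0^1g\dot g\,dy-I\,(N-\dot I/2)+b\dot r\,(N+2r). \tag{B1}
$$

*Contour integrals.* Set $D(k)=\cos\delta\,[(-1)^N\Delta(k)+\cos\Phi]$. Since $(-1)^N\Delta(p)=1/\cos\delta>1$, the zeros of $D$ with $|{\rm Re}\,k|<p$ are exactly $\pm k_1,\dots,\pm k_N$. On the line $k=p+it$,

$$
D=D_0+\eta,\qquad D_0=\cosh t+\cos\chi,\qquad \eta=-\frac{it}{k}\sin\delta\,\sin(\delta+it).
$$

The residue theorem gives, for $0\le y<1$,

$$
I=\frac{\dot\chi\sin\chi}{\pi}\int\frac{k\,dt}{D},\qquad
g_j(y):=\frac1{2\pi}\int\frac{\sin ky}{D^j}\,dt,
$$
$$
g=(-1)^Ng_1\cos\delta,\qquad \dot g=(-1)^Ng_2\,\dot\chi\cos\delta\sin\chi .
$$

The last formula extends to $y=1$ by continuity.

Write $S=\sin^2\delta$ and $\epsilon=\pi-\chi$, so that $\delta\le\epsilon$. From now on $N$ is large and all constants in this section are absolute. We have

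$$
|\eta|\lesssim\sin\delta\,|t|\,(\delta+|\sinh t|)/|k|,\qquad |D|\gtrsim pD_0/|k| . \tag{B2}
$$

For $|t|\le1$, the second bound follows from the first and $D_0\asymp t^2+\epsilon^2$. For $|t|\ge1$, it follows from

$$
|D(k)|\ge\cos\delta\,(\sinh|t|-1)\,\frac{|k+ib\,{\rm sgn}\,t|}{|k|},\qquad t={\rm Im}\,k . \tag{B3}
$$

This inequality comes from writing $2\Delta=e^{-ik}(1+ib/k)+e^{ik}(1-ib/k)$. We will also use

$$\int\frac{\cosh ty}{D_0}\,dt=\frac{2\pi\sin\chi y}{\sin\chi\,\sin\pi y},\qquad \dot\chi^2=1-\frac S{\sin^2\chi},\qquad \ddot\chi=\frac{S\cos\chi}{\sin^3\chi}.$$

*Second term of (B1).* Insert $1/D=1/D_0-\eta/D_0^2+\eta^2/(D_0^2D)$ into $I$. The first two terms integrate exactly, giving

$$
I=2N_1\chi\dot\chi+\varrho\,\dot\chi\sin\chi,\qquad \varrho=\frac1\pi\int\frac{k\eta^2\,dt}{D_0^2D},
$$

where $N_1=N+(\delta-\sin\delta\cos\delta)/\pi=N+O(\delta^3)$. By (B2),

$$|\varrho|\lesssim \frac{S}{p\epsilon},\qquad \Big|\frac{\partial\varrho}{\partial\cos\chi}\Big|\lesssim \frac{S}{p\epsilon^3}.$$

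Recall that $\dot\chi\sin\chi=\cos\delta\sin\Phi$. It follows that $I=2N\chi\dot\chi\,[1+O(\epsilon/N)]$ and

$$N-\dot I/2=N_1S\,\frac{\sin\chi-\chi\cos\chi}{\sin^3\chi}+O(S/\epsilon).$$

Therefore

$$
I\,(N-\dot I/2)=2N^2S\chi\dot\chi\,\big[\pi\epsilon^{-3}+O(\epsilon^{-2})\big]. \tag{B4}
$$

*First and third terms.* Define $m=(\chi-\sin\chi\cos\chi)/\sin^2\chi$, so that $m\asymp\chi/\epsilon^2$. Replacing $D$ by $D_0$ and bounding the error with (B2) gives

$$
g_2=\sin py\,\Big[\frac m{\pi\sin\chi}+O\Big(\frac{1-y}\epsilon\Big)\Big]+O\Big(\frac{\sin\delta}{p\epsilon^3}\Big),
$$
$$
g_1=\sin py\,\Big[\frac1\epsilon+\frac1{\pi(1-y)}\Big]+O\Big(1+\frac1{p(1-y)^2}\Big).
$$

For $1-y<1/p$, close the contour along ${\rm Im}\,k=\pm1$ instead. There $|D|\gtrsim1$ by (B3), so $g_1=\epsilon^{-1}\sin py+O(p)$.

Since $\int_0^1\sin^2py\,dy=\frac12+O(\epsilon/p)$, these estimates give

$$
\int_0^1g_1g_2\,dy=\frac m{2\pi^2\sin\chi}\Big(\frac\pi\epsilon+\ln N\Big)+O(\epsilon^{-3}).
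$$

Using $b\cos\delta=p\sin\delta$ and $p=\pi N[1+O(\epsilon)]$, we obtain

$$
4b^2\int_0^1g\dot g\,dy=2N^2S\dot\chi\,\Big[\frac{\pi m}\epsilon+m\ln N+O\Big(\frac\chi{\epsilon^2}\Big)\Big]. \tag{B5}
$$

Finally, $|g_2(1)|\lesssim\sin\delta/\epsilon^3$, so the third term of (B1) is $O(N^2S\chi\dot\chi/\epsilon^2)$.

The terms of order $\epsilon^{-3}$ in (B4) and (B5) cancel, because $m=\chi/\epsilon^2+O(\chi/\epsilon)$. Thus

$$-\dot C=8N^2S\dot\chi\,m\,[\ln N+O(1)],$$

which proves (4).

## C. Details of the exact form factor

*Bethe states.* On the sector $x_1<\dots<x_n$, define Gaudin's functions [10]

$$
X_v=\sum_{P}{\rm sgn}P\prod_{i<j}(v_{Pj}-v_{Pi}-ic)\;e^{i\sum_jv_{Pj}x_j},
$$
$$
Y_u=\sum_{\sigma\in\{\pm1\}^n}\prod_j\sigma_j\prod_{i<j}(\sigma_iu_i+\sigma_ju_j-ic)\;X_{\sigma u}.
$$

Both satisfy the contact conditions, and $Y_u$ vanishes at $x_1=0$. Put

$$
\theta(z,k)=\arctan\frac{z-k}c+\arctan\frac{z+k}c,\qquad \kappa(z,k)=-\partial_k\theta .
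$$

The $N$-particle eigenfunctions of the box are the $Y_k$ with

$$
k_j+\sum_{l\ne j}\theta(k_j,k_l)=\pi I_j,\qquad 0<I_1<\dots<I_N\ \text{integers}. \tag{C1}
$$

They form a complete set: this is proved for repulsive Robin walls in Ref. [11], and hard walls follow as the monotone limit. Equation (C1) makes $\beta_j=e^{ik_j}\prod_{l\ne j}[(k_j-ic)^2-k_l^2]$ real.

The Jacobian $G$ of (C1) is symmetric. It satisfies $G\ge1$ and has off-diagonal entries $-\kappa(k_j,k_l)<0$. Hence $G^{-1}$ has nonnegative entries, and every root increases with every $I_j$, also for real $I_j$. In particular the ground state has $I_j=j$.

Let $k_j$ and $\mu_a$ be the ground-state roots for $N$ and $n=N-1$ particles. A tilde marks quantities built from the $\mu_a$. Delete $k_N$, or else $k_1$, from (C1) and use $0<\theta<\pi$. Monotonicity then gives the interlacing

$$k_a<\mu_a<k_{a+1}.$$

*Scalar product.* Formulas (C2) and (C3) below are continuum versions of determinants of Tsuchiya type [12] and Slavnov type [13]. We derive them to fix the normalization. The symbol $\doteq$ means equality up to a constant phase.

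Integrals of exponentials over cones are defined by analytic continuation in the momenta. Green's identity remains valid for them. Thus two solutions with the same boundary conditions and different energies are orthogonal on a cone.

With $R_a(z)=\prod_{l\ne a}(z^2-u_l^2)$, we claim that

$$
\int_{0<x_1<\dots<x_n}Y_uX_w\doteq
\frac{\det\big[2u_aR_a(w_b+ic)/(w_b^2-u_a^2)\big]}{\prod_{a<b}(w_a+w_b+ic)} . \tag{C2}
$$

Both sides are antisymmetric rational functions of $w$, of order $O(w_n^{n-2})$ at infinity. On the right, the denominator produces no poles, since two columns become proportional where it vanishes.

On the left, a pole can occur when the outermost $m$ particles have zero total momentum. For $m\ge2$, its residue contains the overlap of two functions $X$ over relative coordinates. This overlap vanishes by orthogonality. Only the poles $w_b=\pm u_a$ remain.

At $w_n=-u_n$, the residue of each side is its own $(n-1)$-particle version times

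$$R_n(u_n-ic)\prod_{b<n}(w_b+u_n+ic),$$

up to a constant phase. The other residues follow by symmetry. By induction, the difference of the two sides is a polynomial in $w_n$ of degree at most $n-2$. It vanishes at $w_1,\dots,w_{n-1}$, so it is zero. This proves (C2).

Now let $u=\mu$ and let $v$ be generic. The integral of $Y_\mu Y_v$ over $0<x_1<\dots<x_n<1$ is the sum of the integrals over the tangent cones at the vertices of this simplex. A vertex with any coordinate equal to $0$ contributes nothing, by orthogonality of the factors $Y$ near that wall.

Only $(1,\dots,1)$ remains. Reflection of the box maps $Y_\mu$ to $\pm Y_\mu$, since the plane waves and boundary conditions determine it up to a factor. Reflect, expand $Y_v$ in the $X_{\sigma v}$, and apply (C2) with $w=-\sigma v$. The denominator cancels, and the signs can be summed column by column:

$$
\int Y_\mu Y_v\doteq\det[2\mu_aM_a(v_b)],\qquad
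M_a(v)=\frac{e^{iv}R_a(v-ic)-e^{-iv}R_a(v+ic)}{v^2-\mu_a^2}. \tag{C3}
$$

As $v\to\mu$, the entries tend to $2i\tilde\beta_b\tilde G_{ab}$. Since $Y_\mu$ is real up to a phase,

$$\|Y_\mu\|^2=2^n\prod_a|\tilde\beta_a|\,\det\tilde G. \tag{C4}$$

The same formula holds for every Bethe state.

*Form factor.* Separating the outermost particle gives $\psi_1Y_k\doteq\sum_j(-1)^j2k_j\beta_jY_{k\setminus k_j}$. Introduce

$$
V(z)=\frac{\prod_a(z^2-\mu_a^2)}{\prod_j(z^2-k_j^2)}=\sum_j\frac{r_j}{z^2-k_j^2},\qquad w_j=\frac{r_j}{k_j}.
$$

Interlacing gives $r_j>0$, and the behavior at infinity gives $\sum r_j=1$. Let $f_a(j)=1/(k_j^2-\mu_a^2)$ and $\kappa_{jl}=\kappa(k_j,k_l)$. With $z=k_j-ic$, partial fractions yield

$$
M_a(k_j)=2i\beta_j\,{\rm Im}\Big[V(z)f_a(j)-\frac{V(z)}{z^2-\mu_a^2}\Big]
=i\beta_j\sum_lw_l\kappa_{jl}\,[f_a(j)-f_a(l)] .
$$

The last sum is $(\Lambda f_a)(j)/w_j$, where $\Lambda$ is the graph Laplacian with edge weights $w_jw_l\kappa_{jl}$. Because $r\cdot f_a=-V(\mu_a)=0$,

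$$
\det[\Lambda f_1,\dots,\Lambda f_n,r]=\det(\Lambda+rr^T)\,\det[f_1,\dots,f_n,\mathbf 1].
$$

The first factor is the weighted sum $\mathcal T$ over spanning trees. The second is a Cauchy determinant of modulus

$$\mathcal C=\frac{\prod_{j<l}(k_l^2-k_j^2)\prod_{a<b}(\mu_b^2-\mu_a^2)}{\prod_{j,a}|k_j^2-\mu_a^2|}.$$

Dividing by the norms gives, for all $N$ and $c>0$,

$$
A_N^2=2\prod_a\mu_a^2\;\frac{\prod_j|\beta_j|}{\prod_a|\tilde\beta_a|}\;
\frac{(\mathcal T\mathcal C)^2}{\prod_jw_j^2\,\det G\,\det\tilde G}. \tag{C5}
$$

For $N=2$ this tends to $4\pi^2$ as $c\to0$ and to $8\pi^2$ as $c\to\infty$, the ideal-gas and TG values.

## D. Details of the large-$N$ asymptotics

The general strategy follows the analysis of periodic form factors [14]. Constants now depend on $\gamma$, uniformly on compact subsets of $(0,\infty)$. "Smooth" means having bounded derivatives in $x=z/N$.

*Roots and energies.* The counting function

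$$\xi(z)=z+\sum_l\theta(z,k_l)-\arctan(2z/c)$$

obeys $\xi(k_j)=\pi j$. The function $\xi/N$ is odd and smooth, and $\xi'\asymp1$. Define $q_N$ by $\xi(Nq_N)=\pi(N+\frac12)$. For smooth even $f$, the Euler–Maclaurin formula gives

$$
\frac1N\sum_jf(k_j/N)=\frac1\pi\int_0^{q_N}f\xi'\,dx-\frac{f(0)}{2N}-\frac{\pi f'(q_N)}{24N^2\xi'(Nq_N)}+O(N^{-3}).
$$

Let $\mathcal K$ be convolution with $\mathcal K(x)=\gamma/[\pi(\gamma^2+x^2)]$ on $[-q,q]$; it is a contraction. The dressed charge is defined by $(1-\mathcal K)Z=1$, with $q$ fixed by $\int Z=2\pi$. We use the standard identities [8] that $K=Z(q)^2$, and that the second derivative of the bulk energy density with respect to density is $2\pi^2/K^2$ at unit density.

Insert the sum formula into $\xi'$ and invert $1-\mathcal K$. Since $\int Z$ has positive derivative in $q$, the normalization determines $q_N$ order by order. We obtain $q_N=q+O(1/N)$, $\xi'=Z+O(1/N)$, and

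$$E_N=N^3e_0(c/N)+N^2e_1(c/N)+Ne_2(c/N)+O(1),$$

with smooth functions $e_i$. Consequently

$$
\omega_c:=E_{N+1}+E_{N-1}-2E_N=2\pi^2N/K^2+O(1). \tag{D1}
$$

By completeness and monotonicity, the first excited state is obtained by raising $I_N$ to $N+1$. Along this path the roots move by $O(1)$, and

$$\partial E/\partial I_N=2\pi(G^{-1}k)_N=\pi N\,[e(q)/Z(q)+o(1)],\qquad (1-\mathcal K)e=2x .$$

Differentiating the equation for $Z$ and pairing it with $e$ gives $e(q)Z(q)=2\pi$. The excitation gap is therefore

$$
\omega_1=(2\pi^2N/K)\,[1+o(1)]. \tag{D2}
$$

*Shift function.* Put $F=(\xi-\tilde\xi)/\pi$ and $F_a=F(\mu_a)$. By interlacing, $F$ is odd and smooth, and $\theta(z,k_N)\le\pi F(z)\le\theta(z,k_1)$. Hence $F(z)\asymp z/N$, and $F$ stays away from $1$. Moreover,

$$\pi F(z)=\theta(z,k_N)+\sum_a\int_{k_a}^{\mu_a}\kappa(z,k)\,dk,\qquad \frac{\mu_a-k_a}{k_{a+1}-k_a}=F_a+O(1/N).$$

Up to $O(1/N)$, then, $F$ solves $(1-\mathcal K)F=\theta(x,q)/\pi$ in the scaled variable. Differentiation gives

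$$(1-\mathcal K)F'=[1-F(q)]\,[\mathcal K(x-q)+\mathcal K(x+q)].$$

Pairing with $Z$ gives $F(q)=[1-F(q)][Z(q)-1]$. Thus

$$
1-F_n=K^{-1/2}+O(1/N). \tag{D3}
$$

*Determinants.* The kernel $\kappa(z,k)=2\int_0^\infty e^{-ct}\sin zt\,\sin kt\,dt$ is positive semidefinite, and $\kappa_{jl}\asymp k_jk_l/N^3$.

Write $G={\rm diag}\,\xi'(k_j)-\kappa$. The matrix $\kappa_{jl}/\xi'(k_j)$ has nonnegative spectrum, bounded trace, and row sums bounded away from $1$. Hence $\det G\asymp\prod\xi'(k_j)$. Likewise $\det\tilde G\asymp\prod\xi'(\mu_a)$, since $\xi'-\tilde\xi'=O(1/N)$.

Next let

$$d_j=\sum_l\kappa_{jl}w_l=2\,{\rm Im}\,V(k_j-ic)=2|V(k_j-ic)|\sin\pi F(k_j).$$

The stochastic matrix $\mathsf P_{jl}=\kappa_{jl}w_l/d_j$ has nonnegative spectrum and entries $\asymp r_l$. Its trace is therefore bounded, and its second eigenvalue stays away from $1$. The product $\det'(1-\mathsf P)$ of the nonzero eigenvalues of $1-\mathsf P$ is thus $\asymp1$. The matrix-tree theorem gives

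$$
\frac{\mathcal T}{\prod w_j}=\frac{\det'(1-\mathsf P)}{\sum w_jd_j}\prod_jd_j\asymp N^3\prod_jd_j .
$$

*Smooth products.* The signed measure $\nu=\sum\delta_{k_j}-\sum\delta_{\mu_a}$ has total mass one. By interlacing, its distribution function takes only the values $0$ and $1$. Integration by parts therefore bounds $\int f\,d\nu$ and $\iint f\,d\nu\,d\nu$ for smooth $f$.

Apply this to the logarithms of $|(z-ic)^2-z'^2|/N^2$, $\;c|2z-ic|/N^2$ and $N\sin(\pi F)/z$. The results are

$$
\frac{\prod|\beta_j|}{\prod|\tilde\beta_a|}\prod_j|V(k_j-ic)|^2\asymp N^{-4},\qquad
\prod_j\frac{\sin\pi F(k_j)}{k_j}\asymp\frac1N\prod_a\frac{\sin\pi F_a}{\mu_a}.
$$

Now change variables in $\mathcal C$ to $s=\xi(z)/\pi$. This sends $k_j$ to $j$ and $\mu_a$ to $y_a=a+F_a$. The ratio $(z^2-z'^2)/(s^2-s'^2)$ has a smooth logarithm and diagonal value $\pi z/(s\xi')$. Hence

$$\mathcal C^2\asymp\mathcal C_0^2\prod_{z\in\{k_j,\mu_a\}}\frac{s\xi'}{\pi z},$$

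where $\mathcal C_0$ is the Cauchy product in the variables $j$ and $y_a$. The factors $\xi'$ cancel those of the two determinants, and $\exp\int\ln(z/s)\,d\nu\asymp1$. Equation (C5) becomes

$$A_N\asymp\mathcal C_0\prod_j(2j)\prod_a\frac{\sin\pi F_a}{\pi}.$$

*The remaining product.* Define

$$\ell_m(F,F')=\ln\Big[1+\frac{FF'}{(m+F)(m-F')}\Big].$$

Write out $\mathcal C_0$ and use Euler's product for the sine. Since $F_a\lesssim a/N$, both $\sum_a\ln(1+F_a/2a)$ and $\sum_{a<b}\ell_{a+b}(F_b,-F_a)$ are bounded. What remains is

$$
\ln A_N=\ln N+\sum_a\ln\frac{N^2-a^2}{N^2-y_a^2}
+\sum_{a<b}\ell_{b-a}(F_b,F_a)-\sum_a\sum_{m\ge1}\ell_m(F_a,F_a)+O(1).
$$

The first sum is $F_n\ln N+O(1)$. For $m=b-a$, we have $|F_b-F_a|\lesssim m/N$, and so

$$\ell_m(F_b,F_a)=\tfrac12\ell_m(F_a,F_a)+\tfrac12\ell_m(F_b,F_b)+O(N^{-2}+N^{-1}m^{-2}).$$

These errors sum to $O(1)$. The last two sums therefore combine into

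$$-\frac12\sum_aF_a^2\Big(\frac1{N-a}+\frac1a\Big)+O(1)=-\frac12F_n^2\ln N+O(1).$$

Thus $A_N^2\asymp N^{3-(1-F_n)^2}$. With (D3), this proves the first statement of (6).

## E. Details of the correlation inequality

A polynomial is *stable* if it has no zero when all its variables lie in the open upper half-plane. We use the following facts [15], allowing the zero polynomial as an outcome.

1. Stability is preserved by limits, by setting variables to real values, and by applying $f(-\partial)$ with $f$ stable.
2. If $h_i\ge0$, the operator $1+z\sum h_i\partial_i$ preserves stability, with $z$ a real number or a new variable.
3. For $0<q<1$, the map $x_i^n\mapsto q^{n(n-1)}x_i^n$ preserves stability, since it is a nonnegative multiplier sequence.
4. A real polynomial $a_0+a_1z+a_2w+a_3zw$ is stable only if $a_1a_2\ge a_0a_3$.

Propagating zero-freeness through a Trotter product is an idea due to Asano; see Ref. [16] for this and for recent uses.

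**Lemma B.** *Let $u=\Psi_N+s\Psi_{N-1}$. Let $v$ be either $u$ or $e^{-\tau H}(1+\psi_0)(\Psi_{N+1}+s'\Psi_N)$, where $s,s'$ are real and $\tau>0$. Then*

$$
\langle u|\psi_0^\dagger\psi_1|v\rangle\,\langle u|v\rangle\ \ge\ \langle u|\psi_0^\dagger|v\rangle\,\langle u|\psi_1|v\rangle . \tag{E1}
$$

*Proof.* Discretize the box as a repulsive Bose–Hubbard chain. Represent creation and annihilation operators by $x_i$ and $\partial_i$.

The kinetic semigroup is a linear substitution with nonnegative coefficients, so it preserves stability. The interaction semigroup preserves it by fact 3. By Trotter's formula, so does $e^{-tH}$.

Apply $e^{-tH}$ to the stable polynomial $\ell^{N-1}(\ell+s_t)$, where $\ell=\sum x_i$ and $s_t$ is real. Choose $s_t$ to compensate the energy difference, normalize, and let $t\to\infty$. This shows that $\Psi_N+s\Psi_{N-1}$ is stable for every real $s$.

For now, replace $\psi_0$ and $\psi_1$ by annihilation operators smeared with nonnegative weights. Then $v$ is stable, and so is $(w+\psi_0^\dagger)(1+z\psi_1)v$. Pairing with $u$ means applying $u(\partial)=\pm(\Psi_N-s\Psi_{N-1})(-\partial)$ and setting $x=0$. The result is a real stable polynomial in $z$ and $w$, and fact 4 gives (E1).

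At fixed $N$, the finite-difference ground states and semigroups converge to the continuum ones. Finally, concentrate the weights at the walls and divide by their first moments. This limit is justified because the states are smooth on the closed sector. Indeed, (C4) shows that normalized Bethe states have plane-wave coefficients of modulus at most one, so the expansion of $e^{-\tau H}\phi$ converges with all derivatives. ∎

Taking $v=u$ gives $(J_N+s^2J_{N-1})(1+s^2)\ge s^2A_N^2$. Dividing by $s^2$ and minimizing proves the second statement of (6).

To isolate $J_N$, we need a bound on the wall derivative. For a real smooth state $\phi$ obeying the boundary conditions, let $T$ and $U$ be its kinetic and interaction energies. With $\mathcal D=x\cdot\nabla+N/2$, integration by parts gives

$$
\|\psi_1\phi\|^2=2T+U-2\langle\mathcal D\phi,H\phi\rangle . \tag{E2}
$$

For an eigenstate the last term vanishes, so $\|\psi_1\Psi_N\|^2\le2E_N\lesssim N^3$. In general, $|x|\le\sqrt N$ and $H\ge\pi^2N$ give $\|\psi_1\phi\|\lesssim\|H\phi\|$, with an absolute constant.

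Now choose $u=\Psi_N$ and

$$v=e^{-\tau(H-E_N)}(1+\psi_0)(\Psi_{N+1}+A_{N+1}\Psi_N).$$

The $N$-particle component of $v$ is $2A_{N+1}\Psi_N+\Xi$, where

$$\Xi=e^{-\tau(H-E_N)}(\psi_0\Psi_{N+1}-A_{N+1}\Psi_N)\perp\Psi_N .$$

The other two components give

$$
\langle u|\psi_1|v\rangle=A_{N+1}e^{-\tau(E_{N+1}-E_N)},\qquad
\langle u|\psi_0^\dagger|v\rangle\ge A_{N+1}A_N^2\,e^{\tau(E_N-E_{N-1})}.
$$

The inequality keeps only the ground state in a sum of nonnegative terms. Substituting into (E1),

$$
4J_N\ge A_N^2\,e^{-\tau\omega_c}-\frac{2\,\|\psi_0\Psi_N\|\,\|\psi_1\Xi\|}{A_{N+1}} .
$$

Set $\tau=4\ln N/\omega_1$. By (D1), (D2) and (6), the first term is $N^{3-5/K+o(1)}$. For the second term,

$$\|\psi_1\Xi\|\lesssim(E_N+\omega_1)\,e^{-\tau\omega_1}\|\psi_0\Psi_{N+1}\|\lesssim N^{1/2}.$$

Since $\|\psi_0\Psi_N\|\lesssim N^{3/2}$ and $A_{N+1}\gtrsim N$, the second term is $O(N)$. It is negligible when $K>5/2$. This proves (7) and completes the proof of Theorem 2.
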